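\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dom}{dom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\into}{\int_\Omega}
\newcommand{\wto}{\rightharpoonup}

\title[Cross-diffusion Cahn-Hilliard systems with semi-definite gradient energy]{Existence and long-time behaviour of weak solutions to cross-diffusion Cahn-Hilliard systems with semi-definite gradient energy}
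\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study multicomponent Cahn-Hilliard systems with cross-diffusion and degenerate mobility whose gradient energy is given by an arbitrary positive semi-definite matrix. Under a parabolicity condition that is sharp up to its borderline case, we construct global weak solutions in every dimension, on Lipschitz domains and for all initial data of finite energy. Some of the interaction coefficients may vanish. The Cahn-Hilliard fluxes are identified by a compensated compactness argument. When all species interact, the domain is smooth and the potential is analytic, we also prove that the solutions converge to a single, strictly positive equilibrium. This requires neither convexity of the energy nor smallness of the data, and it covers the scalar Cahn-Hilliard equation with degenerate mobility and logarithmic potential.
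\end{abstract}

\maketitle

\section{Introduction}

This work deals with mixtures of $n+1$ species in which some combinations of the volume fractions carry an interfacial energy while others do not. The volume fractions $u=(u_0,\dots,u_n)$ are non-negative, add up to one, and solve
\begin{equation}\label{system}
\partial_t u_i=\dv\Big(\sum_{j\neq i}K_{ij}u_iu_j\nabla(\mu_i-\mu_j)\Big),\qquad i=0,\dots,n,
\end{equation}
in a bounded domain $\Omega\subset\R^d$, with no-flux and Neumann boundary conditions. The chemical potential $\mu$ is the variational derivative of
\begin{equation}\label{energy}
E(u)=\into f(u)+\frac12\nabla u:\Gamma\nabla u\,dx,\qquad f(u)=\sum_{i=0}^n u_i\ln u_i+\Psi(u),
\end{equation}
where $\Gamma$ is a positive semi-definite matrix. The system is thus of fourth order along the range of $\Gamma$ and of second order along its kernel.

Ehrlacher, Marino and Pietschmann \cite{EMP} considered the case
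\begin{equation}\label{EMPcase}
\nabla u:\Gamma\nabla u=\varepsilon|\nabla u_0|^2,\qquad \Psi(u)=\beta u_0(1-u_0),\qquad \varepsilon,\beta>0.
\end{equation}
They proved that weak solutions exist if $d\le3$, the domain is regular, all $K_{ij}$ are positive and the initial datum lies in $H^2(\Omega)^{n+1}$. Our first goal is an existence theorem for every $\Gamma$ and every datum of finite energy. The second is to determine the behaviour of the solutions as $t\to\infty$. We begin with a review of earlier results.

\subsubsection*{Cahn-Hilliard systems}
Weak solutions for degenerate mobilities were constructed by Elliott and Garcke, in \cite{EG96} for the scalar equation and in \cite{EG97} for systems with positive definite $\Gamma$. The more recent works on Maxwell-Stefan mobilities \cite{HJT}, nonlocal approximations \cite{DMPZ} and coupled fluid models \cite{PTZ} also put a gradient energy on every species.

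Convergence to a single equilibrium is known for constant mobility \cite{AW} and for non-degenerate mobilities \cite{CGGG,GP}. For \eqref{EMPcase}, it was shown in \cite{CEMP} that local minimizers are strictly positive, and that solutions tend to a constant in a parameter regime where $E$ is convex. Outside such regimes, the long-time dynamics for degenerate mobility is listed as an open problem in \cite{CGR}, even for the scalar equation.

\subsubsection*{Cross-diffusion systems with size exclusion}
For $\Gamma=0$ and $\Psi=0$, existence follows from the boundedness-by-entropy method \cite{BDPS,J15} when all $K_{ij}$ are positive. The case in which particles only exchange positions with the species $0$ is treated in \cite{BDPS,ZJ}. Hopf and Burger \cite{HB} allow further patterns of vanishing coefficients, with a generalized notion of solution in which not all fluxes need be determined by $u$.

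\subsubsection*{Contribution and structure of the paper}
Our results are as follows.
\begin{itemize}
\item[(a)] We prove existence for all positive semi-definite $\Gamma$, provided that $f$ is uniformly convex along the kernel of $\Gamma$ (Theorem~\ref{thm:ex}). The dimension is arbitrary, $\Omega$ is Lipschitz, the datum only has finite energy, and the energy inequality holds. For \eqref{EMPcase}, the regularity required of the datum reduces to $u_0^0\in H^1(\Omega)$.
\item[(b)] The species may be grouped into classes whose members do not interact with each other. Remark~\ref{rem:sharp} shows that the theorem fails for every other pattern of vanishing coefficients.
\item[(c)] If all species interact, the solutions converge to a single strictly positive equilibrium, at least at an algebraic rate (Theorem~\ref{thm:conv}). For \eqref{EMPcase}, and in particular for the scalar equation $n=1$, this holds for all $\varepsilon,\beta>0$ and for every weak solution that satisfies the energy inequality (Corollary~\ref{cor}).
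\end{itemize}
We do not prove uniqueness. Nor do we treat vanishing coefficients between species that $\Gamma$ or $\Psi$ distinguish, or the long-time behaviour when some $K_{ij}$ vanish.

The obstacle in (a) is that the weak form of the flux contains products of $\Gamma\Delta u$ with $\nabla(u_iu_j)$, and both factors converge only weakly in $L^2$. In \cite{EMP} this is avoided by factoring out $u_i/(1-u_0)$, which relies on the form \eqref{EMPcase}. We identify these products by a truncation argument related to the div-curl lemma of \cite{CDM}. For (c) we follow the {\L}ojasiewicz-Simon method \cite{Loj,Simon} and, as in \cite{GP}, treat times of small and of large dissipation separately. Two further ingredients are needed because the mobility degenerates: states without dissipation are strictly positive, and the dissipation controls the energy gap even if $u$ vanishes somewhere.

Section~\ref{sec2} contains the hypotheses and the main results. A regularized Galerkin system is solved in Section~\ref{sec3} and estimated in Section~\ref{sec4}. We pass to the limit in Section~\ref{sec5}, and Section~\ref{sec6} is devoted to the long-time behaviour.

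\section{Preliminaries and main results}\label{sec2}

\subsection{Notation}
Let $n,d\ge1$ and let $\Omega\subset\R^d$ be a bounded connected Lipschitz domain. We denote by $\be_0,\dots,\be_n$ the standard basis of $\R^{n+1}$ and set
\[
\Sigma=\Big\{y\in[0,1]^{n+1}:\sum_iy_i=1\Big\},\qquad \Sigma^\circ=\Sigma\cap(0,1)^{n+1},\qquad \T=\Big\{z\in\R^{n+1}:\sum_iz_i=0\Big\}.
\]
The orthogonal projection onto $\T$ is $P$. The symbol $\nabla$ refers to $x$ and $D$ to $u$, and $\nabla u:\nabla v=\sum_i\nabla u_i\cdot\nabla v_i$. The norm and scalar product of $L^2(\Omega)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$.

We write $A=-\Delta$ for the self-adjoint Neumann Laplacian with form domain $H^1(\Omega)$, acting componentwise. Its eigenfunctions are bounded, by Moser iteration. If $\partial\Omega$ is smooth, then $\dom A=\{g\in H^2(\Omega):\partial_{\mathbf n}g=0\}$ and the usual $W^{2,p}$ estimates hold.

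We fix a smooth non-decreasing function $\eta$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$, and put $\eta_\tau(r)=\eta(r/\tau)$. For $L\ge1$, $T_L\in C^1(\R)$ satisfies $T_L(r)=r$ for $|r|\le L$, $0\le T_L'\le1$ and $|T_L|\le2L$. In particular, $|r-T_L(r)|\le r^2/L$.

We often use two standard facts. The gradient of a Sobolev function vanishes a.e.\ on each level set. The Leibniz rule holds for the product of a function in $W^{1,1}\cap L^2$ and one in $H^1\cap L^\infty$.

\subsection{The system and the hypotheses}
Replacing $\Gamma$ by $P\Gamma P$ changes neither \eqref{system} nor \eqref{energy}. We assume the following.
\begin{itemize}
\item[(H1)] $\Gamma=P\Gamma P$ is symmetric and positive semi-definite, and $\Psi\in C^2(\R^{n+1})$.
\item[(H2)] There is $\theta>0$ with $z\cdot D^2f(y)z\ge\theta|z|^2$ for all $y\in\Sigma^\circ$ and $z\in\T\cap\ker\Gamma$.
\item[(H3)] The species are divided into at least two classes. If $i,j$ belong to different classes ($i\not\sim j$), then $K_{ij}=K_{ji}>0$. If they belong to the same class ($i\sim j$), then $K_{ij}=0$, $\Gamma\be_i=\Gamma\be_j$ and $\partial_i\Psi=\partial_j\Psi$.
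\end{itemize}
We speak of \emph{full interaction} if every class has one element. Then (H3) only says that $K_{ij}=K_{ji}>0$ for $i\neq j$.

The model \eqref{EMPcase} corresponds to $\Gamma=\varepsilon P\be_0\otimes P\be_0$ and satisfies (H2) with $\theta=1$. In this model (H3) allows the species $1,\dots,n$ to be grouped in any way. This includes the lattice mobility of \cite{BDPS,ZJ}.

A measurable map $u:\Omega\to\Sigma$ has finite energy exactly when $\Gamma u\in H^1(\Omega)^{n+1}$. For a class $a$ and for $i\neq j$ we set
\[
v_a=\sum_{i\in a}u_i,\qquad \sigma_{ij}=\sqrt{u_iu_j},\qquad q=D\Psi(u)+A\Gamma u,\qquad \mu_i=\ln u_i+q_i .
\]

\subsection{Notion of weak solution and main results}
As in \cite{EG96,EMP}, fluxes are defined through an integration by parts. We do this for each pair of species.

\begin{definition}\label{def:grad}
Let $O$ be $\Omega$ or $(0,T)\times\Omega$, and let $\sigma:O\to[0,1]$ satisfy $\nabla\sigma\in L^2(O)$. Let $g$ be a measurable function on $\{\sigma>0\}$, extended by zero, with $\sqrt\sigma g\in L^2(O)$. We write $\sigma\nabla g=\xi$ if $\xi\in L^2(O)^d$ vanishes on $\{\sigma=0\}$ and
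\[
\nabla(\sigma^2g)=2\sigma g\nabla\sigma+\sigma\xi\quad\text{in the sense of distributions.}
\]
In this case we put $\nabla g=\xi/\sigma$ on $\{\sigma>0\}$.
\end{definition}

The relation on $(0,T)\times\Omega$ implies the one on $\Omega$ for a.e.\ $t$.

\begin{definition}\label{def:sol}
A map $u:[0,\infty)\times\Omega\to\Sigma$ is a \emph{weak solution} with datum $u^0$ if, for all $T>0$,
\begin{enumerate}
\item $u$ is weakly continuous in time with values in $L^2$, $u(0)=u^0$, and $\partial_tu\in L^2(0,\infty;(H^1)')$;
\item $\Gamma u\in L^\infty(0,\infty;H^1)\cap L^2(0,T;\dom A)$, and $\sqrt{v_a}\in L^2(0,T;H^1)$ for every class $a$;
\item whenever $K_{ij}>0$, we have $\sigma_{ij}\in L^2(0,T;H^1)$, and $\xi_{ij}=\sigma_{ij}\nabla(\mu_i-\mu_j)$ exists in the sense of Definition~\ref{def:grad};
\item for all $i$, all $\phi\in H^1(\Omega)$ and a.e.\ $t$,
\[
\langle\partial_tu_i,\phi\rangle_{(H^1)',H^1}=-\sum_{j:\,K_{ij}>0}K_{ij}\into\sigma_{ij}\xi_{ij}\cdot\nabla\phi\,dx.
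\]
\end{enumerate}
Its dissipation is $\D=\sum_{i<j}K_{ij}\|\xi_{ij}\|^2$.
\end{definition}

In the case of full interaction we also set
\[
s_i=2\nabla\sqrt{u_i},\qquad \xi_i=\sum_{j\neq i}\sqrt{u_j}\,\xi_{ij},\qquad
\I(u)=\|s\|^2+\into\nabla u:D^2\Psi(u)\nabla u\,dx+\|A\Gamma^{1/2}u\|^2 .
\]
For smooth positive solutions, both $\I(u)$ and $\langle s,\xi\rangle=\sum_i\langle s_i,\xi_i\rangle$ equal $\into\nabla u:\nabla\mu\,dx$. We call a weak solution \emph{dissipative} if there are a null set of times and a constant $C_*\ge0$ with
\begin{align}
E(u(t_2))+\int_{t_1}^{t_2}\D\,dt&\le E(u(t_1)),\label{strongEI}\\
\int_{t_1}^{t_2}\big(\I(u)-\langle s,\xi\rangle\big)\,dt&\le C_*\big(E(u(t_1))-E(u(t_2))\big).\label{ibp}
\end{align}
Here $t_1<t_2$, the time $t_1$ lies outside the null set, and in \eqref{ibp} so does $t_2$.

\begin{theorem}\label{thm:ex}
Assume {\rm(H1)--(H3)} and let $u^0:\Omega\to\Sigma$ have finite energy. Then there is a weak solution with datum $u^0$ such that
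\begin{equation}\label{EI}
E(u(t))+\int_0^t\D\,dt'\le E(u^0)\qquad\text{for all }t\ge0.
\end{equation}
In the case of full interaction this solution is dissipative.
\end{theorem}

\begin{theorem}\label{thm:conv}
Assume {\rm(H1)--(H3)} with full interaction. Let $\partial\Omega$ be smooth and let $\Psi$ be real analytic near $\Sigma$. Let $u$ be a dissipative weak solution with $\into u_i^0\,dx>0$ for all $i$. Then there is a Lipschitz map $u^*:\overline\Omega\to\Sigma^\circ$ such that $P(\ln u^*+D\Psi(u^*))+A\Gamma u^*$ is constant and, for some $C,\gamma>0$,
\[
\|u(t)-u^*\|+\|\Gamma(u(t)-u^*)\|_{H^1}\le C(1+t)^{-\gamma}\qquad\text{for all }t\ge0.
\]
\end{theorem}

\begin{corollary}\label{cor}
Consider \eqref{EMPcase} with full interaction on a smooth domain. Every weak solution is also a weak solution in the sense of \cite[Definition~2.1]{EMP}. If it satisfies \eqref{strongEI}, then it is dissipative, so that Theorem~\ref{thm:conv} applies to it when all masses are positive.
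\end{corollary}

\begin{remark}[On the hypotheses]\label{rem:sharp}
(i) Suppose that $z\cdot D^2f(y)z<0$ for some $y\in\Sigma^\circ$ and $z\in\T\cap\ker\Gamma$. Linearizing at the constant $y$ gives, on an eigenfunction of $A$ with eigenvalue $\nu$, the equation $\dot\zeta=-\nu M(PD^2f(y)+\nu\Gamma)\zeta$. The mobility matrix $M$ is positive definite on $\T$, so there are growth rates of at least $c\nu$ with $c>0$ independent of $\nu$. The linearized problem is ill-posed. In this sense (H2) is sharp up to its borderline case.

(ii) Suppose that the zeros of a symmetric non-negative matrix $K\neq0$ do not come from a division into classes. After relabelling, $K_{12}>0=K_{01}=K_{02}$. Take $d=1$, $\Gamma=0$, $\Psi=0$, and let all other species be absent. Then $\rho=u_1+u_2$ does not depend on time. Choose $\rho:\Omega\to\{\frac12,\frac34\}$ taking each value on a set of positive measure in every interval, and let $u_1^0=u_2^0=\rho/2$. Item (3) of Definition~\ref{def:sol} makes $\rho=2\sigma_{12}\cosh(\frac12(\mu_1-\mu_2))$ continuous on the open set $\{\sigma_{12}(t)>0\}$. Hence $\sigma_{12}=0$, all fluxes vanish and $u(t)=u^0$, which contradicts $\sigma_{12}=0$. So Theorem~\ref{thm:ex} fails for this $K$, even without the requirement on $v_a$.

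This does not exclude solutions in a weaker sense, but weak stability is lost as well. Indeed, $c=u_1/\rho$ solves $\rho\,\partial_tc=K_{12}\partial_x(\rho^2\partial_xc)$. If $\rho$ is smooth, periodic and rapidly oscillating, homogenization \cite{BLP} replaces $\rho^2$ by its harmonic mean. This is strictly smaller than the square of the mean of $\rho$, so the weak limit does not in general solve \eqref{system}.
\end{remark}

\section{Existence of solutions to a regularized Galerkin system}\label{sec3}

We first turn (H2) into convexity in all directions.

\begin{lemma}\label{lem:convex}
There are $\lambda,c_0>0$ such that $f_\lambda(y)=f(y)+\frac\lambda2y\cdot\Gamma y$ satisfies
\[
z\cdot D^2f_\lambda(y)z\ge c_0\sum_i\frac{z_i^2}{y_i}\ge c_0|z|^2\qquad\text{for all }y\in\Sigma^\circ,\ z\in\T.
\]
\end{lemma}

\begin{proof}
Otherwise there are $y^k\in\Sigma^\circ$ and $z^k\in\T$ with $\sum_i(z_i^k)^2/y_i^k=1$ and
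\[
1+z^k\cdot D^2\Psi(y^k)z^k+k\,z^k\cdot\Gamma z^k<1/k.
\]
Along a subsequence, $y^k\to y\in\Sigma$ and $z^k\to z$. Then $\Gamma z=0$, and $z_i=0$ whenever $y_i=0$. Letting the base point in (H2) tend to $y$, we find
\[
\theta|z|^2\le\sum_{y_i>0}\frac{z_i^2}{y_i}+z\cdot D^2\Psi(y)z\le1+z\cdot D^2\Psi(y)z\le0.
\]
Hence $z=0$, and the last inequality is absurd.
\end{proof}

For $w\in\T$ let $f^*(w)=\max_{y\in\Sigma}(w\cdot y-f_\lambda(y))$. The maximizer $U(w)$ is unique, and it lies in $\Sigma^\circ$ because $r\ln r$ has infinite slope at $0$. Thus
\[
W=PDf_\lambda:\Sigma^\circ\to\T
\]
is a $C^1$ diffeomorphism with inverse $U$. The matrix $DU$ is symmetric and positive definite on $\T$, and the differential of $f^*$ at $w$ is $z\mapsto U(w)\cdot z$.

Following the idea of \cite{BDPS,J15}, and of \cite{Egger,BPS} for Galerkin methods, we take the entropy variable $w$ as the unknown. Let $\Pi_N$ be the $L^2$ projection onto the first $N$ eigenfunctions of $A$, and set
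\[
V_N=\Pi_NL^2(\Omega;\T),\qquad B_N=(A-\lambda)\Gamma\Pi_N.
\]
For $\delta>0$ we look for $w(t)\in V_N$ such that $u=U(w)$ and $\mu=w+B_Nu\in V_N$ satisfy
\begin{equation}\label{galerkin}
\langle\partial_tu+\delta^2\partial_t\mu+\delta\mu,\varphi\rangle=-\sum_{i<j}K_{ij}\into u_iu_j\nabla(\mu_i-\mu_j)\cdot\nabla(\varphi_i-\varphi_j)\,dx\qquad\forall\,\varphi\in V_N.
\end{equation}
Since $V_N\subset H^1\cap L^\infty$, the map $u(t)$ belongs to $H^1$ and takes values in a compact subset of $\Sigma^\circ$. The discrete energy is
\begin{equation}\label{EN}
E_N(u)=\into f_\lambda(u)\,dx+\frac12\langle B_Nu,u\rangle=\into f(u)\,dx+\frac12\|\nabla\Gamma^{1/2}\Pi_Nu\|^2+\frac\lambda2\|\Gamma^{1/2}(u-\Pi_Nu)\|^2 .
\end{equation}
We put $\E_N=E_N(u)+\frac{\delta^2}2\|\mu\|^2$ and $\D_N=\sum_{i<j}K_{ij}\into u_iu_j|\nabla(\mu_i-\mu_j)|^2dx$.

\begin{proposition}\label{prop:galerkin}
There are $\delta_N\to0$ and global solutions $(w^N,u^N,\mu^N)$ of \eqref{galerkin} with $\delta=\delta_N$ such that $u^N(0)\wto u^0$ in $L^2$, $\limsup_N\E_N(0)\le E(u^0)$, and
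\begin{equation}\label{ENid}
\E_N'+\D_N+\delta_N\|\mu^N\|^2=0.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: initial data.} Let $\mathbf b$ be the barycentre of $\Sigma$ and $\tilde u=(1-\frac1N)u^0+\frac1N\mathbf b$. For $w\in\T$ we have $f^*(w)-w\cdot\tilde u\ge\frac1N\max_iw_i-C$. Hence $\into f^*(w)-w\cdot\tilde u\,dx$ has a minimizer $w^N(0)$ in $V_N$.

The optimality condition says that $u^N(0)=U(w^N(0))$ satisfies $\Pi_Nu^N(0)=\Pi_N\tilde u$. Thus $u^N(0)\wto u^0$. By convexity,
\[
\into f_\lambda(\tilde u)-f_\lambda(u^N(0))\,dx\ge\langle w^N(0),\tilde u-u^N(0)\rangle=0,
\]
so $E_N(u^N(0))\le E_N(\tilde u)$. The second formula in \eqref{EN} gives $\limsup_NE_N(\tilde u)\le E(u^0)$. We now choose $\delta=\delta_N\le1/N$ so small that $\delta\|\mu^N(0)\|\le1/N$ and $\delta^2\lambda|\Gamma|<1$.

\textbf{Step 2: solving the system.} Let $\mathsf H\varphi=\Pi_N(DU(w)\varphi)$. The coefficient of $\partial_tw$ in \eqref{galerkin} is
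\[
(1+\delta^2B_N)\mathsf H+\delta^2=(1+\delta^2B_N)\big(\mathsf H+\delta^2(1+\delta^2B_N)^{-1}\big).
\]
Both factors on the right are symmetric and positive definite on $V_N$. So \eqref{galerkin} is an ordinary differential equation with continuous right-hand side, and Peano's theorem gives a local solution. Testing with $\varphi=\mu$ yields \eqref{ENid}. As $E_N$ is bounded from below, $\mu$ and $w=\mu-B_Nu$ remain bounded in $V_N$. Hence the solution is global.
\end{proof}

\section{Estimates on the solutions of the Galerkin system}\label{sec4}

In this section $C$ does not depend on $N$ or $t$, and we drop the superscript $N$. From \eqref{EN} and \eqref{ENid},
\begin{equation}\label{est1}
\sup_{t\ge0}\big(\|\nabla\Gamma^{1/2}\Pi_Nu\|^2+\delta_N^2\|\mu\|^2\big)+\int_0^\infty\big(\D_N+\delta_N\|\mu\|^2\big)\,dt\le C.
\end{equation}
The next estimate extends the one in \cite[Section~4]{EMP}.

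\begin{lemma}\label{lem:est}
At every time,
\[
\|A\Gamma^{1/2}\Pi_Nu\|^2+\sum_a\into\frac{|\nabla v_a|^2}{v_a}+(1-v_a)\sum_{i\in a}\frac{|\nabla u_i|^2}{u_i}\,dx\le C(1+\D_N).
\]
In particular, $\|\nabla\sigma_{ij}\|^2\le C(1+\D_N)$ for $i\not\sim j$.
\end{lemma}

\begin{proof}
We have $\mu=P(\ln u+q^N)$ with
\begin{equation}\label{qN}
q^N=D\Psi(u)+\lambda\Gamma u+B_Nu=D\Psi(u)+A\Gamma\Pi_Nu+\lambda\Gamma(u-\Pi_Nu).
\end{equation}
By (H3), $q_i^N$ takes the same value $q_a^N$ for all $i\in a$. Set
\[
\nu_a=\ln v_a+q^N_a,\qquad Y_i=\nabla\ln(u_i/v_a)\quad(i\in a),\qquad G_a=\sum_{i\in a}u_i|Y_i|^2.
\]
Since $\sum_{i\in a}u_iY_i=0$, for $a\neq b$ we have
\[
\sum_{i\in a,\,j\in b}u_iu_j|\nabla(\mu_i-\mu_j)|^2=v_av_b|\nabla(\nu_a-\nu_b)|^2+v_bG_a+v_aG_b .
\]
Summing over the pairs of classes gives
\begin{equation}\label{var}
\into\mathcal V+\sum_a(1-v_a)G_a\,dx\le C\D_N,\qquad \mathcal V=\sum_av_a\Big|\nabla\nu_a-\sum_bv_b\nabla\nu_b\Big|^2 .
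\end{equation}
Let $F=\sum_a|\nabla v_a|^2/v_a$. As $\sum_a\nabla v_a=0$, we have $\sum_a\nabla v_a\cdot\nabla\nu_a\le\sqrt{F\mathcal V}$. On the other hand,
\begin{equation}\label{ident}
\into\sum_a\nabla v_a\cdot\nabla\nu_a\,dx=\into F+\nabla u:(D^2\Psi(u)+\lambda\Gamma)\nabla u\,dx+\|A\Gamma^{1/2}\Pi_Nu\|^2-\lambda\|\nabla\Gamma^{1/2}\Pi_Nu\|^2 .
\end{equation}
For each $l$, apply Lemma~\ref{lem:convex} to the vector $z_i=(u_i/v_a)\partial_{x_l}v_a$, $i\in a$. It has the same class sums as $\partial_{x_l}u$, so by (H3) the difference is annihilated by $\Gamma$ and by $D^2\Psi(u)$. Hence the integrand on the right of \eqref{ident} is at least $c_0F$.

By \eqref{est1}, \eqref{var} and Young's inequality, we obtain $\into F\,dx+\|A\Gamma^{1/2}\Pi_Nu\|^2\le C(1+\D_N)$. The first claim follows from \eqref{var} and $\sum_{i\in a}|\nabla u_i|^2/u_i=|\nabla v_a|^2/v_a+G_a$. The second follows since $u_j\le1-v_a$ for $j\notin a$.
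\end{proof}

\section{Passing to the limit and proof of Theorem~\ref{thm:ex}}\label{sec5}

\subsection{Weighted gradients}
We need some calculus rules for Definition~\ref{def:grad} and a closure property.

\begin{lemma}\label{lem:calc}
Let $\sigma_l\nabla g_l=\xi_l$ on $\Omega$ for $l=1,\dots,m$. Let $\rho\in H^1\cap L^\infty$ vanish on $\{\min_l\sigma_l<\tau\}$ for some $\tau>0$.
\begin{itemize}
\item[(i)] We have $\rho g_l\in W^{1,1}$ and $\nabla(\rho g_l)=g_l\nabla\rho+\rho\nabla g_l$.
\item[(ii)] If $\zeta\in C^1(\R^m)$ and its derivatives are bounded, then $\rho\,\zeta(g)\in H^1$, and the product and chain rules hold.
\item[(iii)] We have $\sigma_lT_L(g_l)\in H^1$, with gradient $T_L(g_l)\nabla\sigma_l+T_L'(g_l)\xi_l$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), multiply $\sigma_l^2g_l\in W^{1,1}\cap L^2$ by $\rho/\max(\sigma_l,\tau)^2\in H^1\cap L^\infty$. For (ii), write $\rho\,\zeta(g)=\rho\,\zeta(\tilde\rho g)$ with $\tilde\rho=\eta_{\tau/2}(\min_l\sigma_l)$, and use (i) and the chain rule in $W^{1,1}$. The resulting gradient is in $L^2$. For (iii), apply (ii) to the single function $g_l$ with $\rho=\sigma_l\eta_\tau(\sigma_l)$, and let $\tau\to0$ by dominated convergence.
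\end{proof}

\begin{lemma}\label{lem:closure}
Let $\sigma_k\nabla g_k=\xi_k$ on $O$, and let $\nabla\sigma_k$ and $\sqrt{\sigma_k}g_k$ be bounded in $L^2(O)$. Suppose that
\[
\sigma_k\to\sigma,\qquad \sigma_kg_k\wto\sigma g,\qquad \xi_k\wto\xi\qquad\text{in }L^2(O),
\]
where $\sqrt\sigma g\in L^2(O)$. Then $\sigma\nabla g=\xi\,\mathbf 1_{\{\sigma>0\}}$.
\end{lemma}

\begin{proof}
Fix $L$ and set $b_k=\sigma_kT_L(g_k)$ and $h_k=\sigma_kT_L'(g_k)\xi_k$. By Lemma~\ref{lem:calc}(iii), $b_k$ is bounded in $L^\infty$, $\nabla b_k$ is bounded in $L^2$, and
\[
\nabla(\sigma_kb_k)=2b_k\nabla\sigma_k+h_k .
\]
Along a subsequence, $b_k\wto b^L$ weakly-$*$ in $L^\infty$ and $h_k\wto h^L$ in $L^2$. For $\phi\in C_c^\infty(O)^d$,
\[
\int_Ob_k\nabla(\sigma_k-\sigma)\cdot\phi=-\int_O(\sigma_k-\sigma)\dv(b_k\phi)\to0 .
\]
Therefore $\nabla(\sigma b^L)=2b^L\nabla\sigma+h^L$.

It remains to remove the truncation. We have
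\[
\|b_k-\sigma_kg_k\|_{L^1}\le\frac1L\|\sqrt{\sigma_k}g_k\|_{L^2}^2,\qquad
\|h_k-\sigma_k\xi_k\|_{L^1}\le\frac1L\|\sigma_kg_k\|_{L^2}\|\xi_k\|_{L^2}.
\]
Hence $b^L\to\sigma g$ and $h^L\to\sigma\xi$ in $L^1$ as $L\to\infty$. Since $|b_k|\le\sigma_k|g_k|$, the family $b^L$ is bounded in $L^2$, so it also converges weakly in $L^2$. We can thus let $L\to\infty$ in the identity for $\nabla(\sigma b^L)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ex}}
We pass to subsequences without relabelling. Let $T>0$ be arbitrary and $\Omega_T=(0,T)\times\Omega$.

\textbf{Step 1: compactness.} For $\varphi\in\bigcup_MV_M$ and large $N$, the time derivative of $\langle u^N+\delta_N^2\mu^N,\varphi\rangle$ is bounded in $L^2(0,\infty)$ by \eqref{galerkin} and \eqref{est1}. Moreover, $\delta_N^2\|\mu^N\|\le C\delta_N$. By the Arzel\`a-Ascoli theorem, $u^N(t)\wto u(t)$ in $L^2$, locally uniformly in $t$. The limit is weakly continuous, takes values in $\Sigma$, and satisfies $u(0)=u^0$.

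In particular, $u^N\to u$ in $C([0,T];(H^1)')$. Consequently,
\begin{equation}\label{cc}
\int_{\Omega_T}g^N(u_i^N-u_i)\to0\qquad\text{if $g^N$ is bounded in }L^2(0,T;H^1).
\end{equation}
By Lemma~\ref{lem:est} we may take $g^N=v_a^N-v_a$ and sum over $i\in a$. This gives $v_a^N\to v_a$ in $L^2(\Omega_T)$.

As in the degenerate compactness arguments of \cite{BDPS,ZJ}, we may also take $g^N=(1-v_a^N)u_i^N$ for $i\in a$. Since $(1-v_a^N)u_i$ converges strongly, it follows that $\int_{\Omega_T}(1-v_a^N)|u_i^N-u_i|^2\to0$. So $v_a^N\to v_a$ a.e., and $u_i^N\to u_i$ a.e.\ on $\{v_a<1\}$.

Let $i\not\sim j$. At almost every point, either both $u_i^N$ and $u_j^N$ converge, or one of them tends to $0$. Hence
\[
\sigma_{ij}^N\to\sigma_{ij},\qquad \sigma_{ij}^N\ln(u_i^N/u_j^N)\to\sigma_{ij}\ln(u_i/u_j)\qquad\text{boundedly and a.e.}
\]
By (H3), $\Gamma u^N$ and $D\Psi(u^N)$ depend only on the class sums, so they converge strongly in $L^2(\Omega_T)$. Then $\Gamma\Pi_Nu^N\to\Gamma u$ in $L^2(\Omega_T)$ too, and by Lemma~\ref{lem:est} also weakly in $L^2(0,T;\dom A)$. By \eqref{qN}, $q^N\wto q$ in $L^2(\Omega_T)$. The regularity required in Definition~\ref{def:sol} follows from \eqref{est1} and Lemma~\ref{lem:est}.

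\textbf{Step 2: the fluxes.} For $i\not\sim j$, the fields $\xi_{ij}^N=\sigma_{ij}^N\nabla(\mu_i^N-\mu_j^N)$ converge weakly in $L^2((0,\infty)\times\Omega)$ to some $\bar\xi_{ij}$. The function $(y_iy_j)^{1/4}\ln(y_i/y_j)$ is bounded on $\Sigma^\circ$. So Lemma~\ref{lem:closure} applies with $g_N=\mu_i^N-\mu_j^N$, and it gives
\[
\sigma_{ij}\nabla(\mu_i-\mu_j)=\bar\xi_{ij}\mathbf 1_{\{\sigma_{ij}>0\}}=:\xi_{ij}.
\]
Also $\sigma^N_{ij}\xi^N_{ij}\wto\sigma_{ij}\xi_{ij}$, while $\delta_N\mu^N$ and $\delta_N^2\mu^N$ tend to $0$ in $L^2(\Omega_T)$ by \eqref{est1}. We take $\varphi=\phi P\be_i$ in \eqref{galerkin}, with $\phi$ an eigenfunction of $A$, and pass to the limit in the sense of distributions in time. By density, item (4) of Definition~\ref{def:sol} holds, and it gives $\partial_tu\in L^2(0,\infty;(H^1)')$.

\textbf{Step 3: energy inequality.} For each $t$, $\Gamma^{1/2}\Pi_Nu^N(t)$ converges to $\Gamma^{1/2}u(t)$ weakly in $H^1$, hence strongly in $L^2$. Since $f_\lambda$ is convex, the first formula in \eqref{EN} gives $E(u(t))\le\liminf_N\E_N(t)$. Now \eqref{EI} follows from \eqref{ENid}.

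\textbf{Step 4: full interaction.} Here $u^N\to u$ in $L^2(\Omega_T)$. By interpolation, $\Gamma^{1/2}\Pi_Nu^N\to\Gamma^{1/2}u$ in $L^2(0,T;H^1)$. Moreover, $\delta_N^2\|\mu^N\|^2\to0$ in $L^1(0,T)$. So $\E_N(t)\to E(u(t))$ for a.e.\ $t$, and \eqref{strongEI} follows as in Step 3.

To prove \eqref{ibp}, write $(\sqrt y\,s)_i=\sqrt{y_i}\,s_i$ and define
\[
Q(y)[s]=|s|^2+(\sqrt y\,s):(D^2\Psi(y)+\lambda\Gamma)(\sqrt y\,s).
\]
By Lemma~\ref{lem:convex} and continuity,
\begin{equation}\label{Q}
Q(y)[s]\ge c_0|s|^2\qquad\text{if }y\in\Sigma\text{ and }\sum_i\sqrt{y_i}\,s_i=0.
\end{equation}
With this notation,
\begin{equation}\label{IQ}
\I(u)=\into Q(u)[s]\,dx+\|A\Gamma^{1/2}u\|^2-\lambda\|\nabla\Gamma^{1/2}u\|^2 .
\end{equation}
The left-hand side of \eqref{ident} equals $\langle s^N,\xi^N\rangle$, so \eqref{ident} can be rewritten as
\[
\into Q(u^N)[s^N]-s^N:\xi^N+\frac{|\xi^N|^2}{4c_0}\,dx+\|A\Gamma^{1/2}\Pi_Nu^N\|^2-\lambda\|\nabla\Gamma^{1/2}\Pi_Nu^N\|^2=\frac{\|\xi^N\|^2}{4c_0}\le C_*\D_N .
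\]
The integrand is unchanged if $s^N$ is replaced by its projection onto the orthogonal complement of $\sqrt{u^N}$. By \eqref{Q}, it is then a non-negative quadratic form in $(s^N,\xi^N)$ whose coefficients are continuous in $u^N$. Its integral over $(t_1,t_2)\times\Omega$ is therefore lower semicontinuous along our sequence.

In the limit we may discard the term containing $|\bar\xi|^2$. We also have $\langle s,\bar\xi\rangle=\langle s,\xi\rangle$, because $\sqrt{u_j}\,s_i=0$ a.e.\ on $\{\sigma_{ij}=0\}$. Since $\int_{t_1}^{t_2}\D_N\,dt\le\E_N(t_1)-\E_N(t_2)$, we obtain \eqref{ibp}. \qed

\subsection{Proof of Corollary~\ref{cor}}
We argue at almost every fixed time. Put $w_0=\varepsilon Au_0+\beta(1-2u_0)$ and $m=u_0(1-u_0)$. For $i,j\ge1$ we have $q_0-q_j=w_0$ and $q_i=q_j$. The chain rule gives
\[
\sigma_{ij}\nabla\ln(u_i/u_j)=\sqrt{u_j}\,s_i-\sqrt{u_i}\,s_j\qquad\text{for all }i\ne j.
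\]
By linearity, $\sigma_{0j}\nabla w_0$ exists for each $j\ge1$, and it is square integrable in space and time.

Since $m=\sum_{j\ge1}\sigma_{0j}^2$, adding the defining identities shows that $\sqrt m\,\nabla w_0$ exists as well. By Lemma~\ref{lem:calc}(i), the resulting versions of $\nabla w_0$ agree wherever two of them are defined. Thus $J=m\nabla w_0$ satisfies
\[
\nabla(mw_0)=w_0\nabla m+J,\qquad u_0u_j\nabla w_0=\frac{u_j}{1-u_0}J,
\]
where the quotient is set to zero on $\{u_0=1\}$. For $\phi\in(H^1\cap L^\infty)^d$ with $\phi\cdot\mathbf n=0$, truncating $mw_0$ and integrating by parts gives $\into J\cdot\phi\,dx=-\into w_0\dv(m\phi)\,dx$. This yields the formulation of \cite{EMP}.

The same formulas give $s:\xi=|s|^2+\nabla u_0\cdot\nabla w_0$. We test $Au_0$ with $\eta_\tau(m)T_L(w_0)$, which is in $H^1$ by Lemma~\ref{lem:calc}(ii). The term containing $\eta_\tau'$ is bounded by
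\[
CL\int_{\{0<m<2\tau\}}\frac{|\nabla u_0|^2}m\,dx,
\]
which tends to $0$ with $\tau$ because $|\nabla u_0|^2/m\le|s|^2$. Also $Au_0=0$ a.e.\ on $\{m=0\}$, as $u_0\in H^2$. Letting $\tau\to0$ and then $L\to\infty$, we get $\into\nabla u_0\cdot\nabla w_0\,dx=\langle Au_0,w_0\rangle$. Hence $\langle s,\xi\rangle=\I(u)$, and \eqref{ibp} holds with $C_*=0$. \qed

\section{Convergence to equilibrium and proof of Theorem~\ref{thm:conv}}\label{sec6}

The hypotheses of Theorem~\ref{thm:conv} are in force throughout this section. We call $u:\Omega\to\Sigma$ a \emph{state} if $\sqrt{u_i}\in H^1$ for all $i$, $\Gamma u\in\dom A$, and all $\xi_{ij}=\sigma_{ij}\nabla(\mu_i-\mu_j)$ exist. A state has \emph{dissipation at most $\dd$} if
\begin{equation}\label{state}
\sum_{i<j}\|\xi_{ij}\|^2\le\dd\qquad\text{and}\qquad\I(u)\le\langle s,\xi\rangle+\dd.
\end{equation}
By \eqref{Q}, \eqref{IQ} and interpolation, such a state satisfies
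\begin{equation}\label{statebound}
\|s\|^2+\|A\Gamma u\|^2\le C(1+\dd).
\end{equation}

\subsection{States without flux}
No maximum principle applies to the individual components of $u$. The following lemma provides linear combinations to which one does apply. We write $y_S=\sum_{i\in S}y_i$.

\begin{lemma}\label{lem:geom}
Let $\emptyset\neq S\subsetneq I\subset\{0,\dots,n\}$. There is $e\in\T$, supported in $I$, with $e_i\ge0$ for $i\in S$ and $e_S=1$, such that one of the following holds:
\begin{itemize}
\item[(a)] $\Gamma e=0$;
\item[(b)] $e\cdot\Gamma y=c+\ell(y)$ for all $y\in\Sigma$ supported in $I$, where $c\in\R$ and $\ell(y)=\sum_{i\in S}\ell_iy_i$ with all $\ell_i>0$.
\end{itemize}
\end{lemma}

\begin{proof}
The conditions on $e$ define a polyhedron, whose image under $\Gamma^{1/2}$ is closed. So $e\cdot\Gamma e$ has a minimizer $e$ on it, and $(e'-e)\cdot\Gamma e\ge0$ for all $e'$ in the polyhedron. If the minimum is zero, (a) holds.

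Otherwise, taking $e'=e\pm(\be_j-\be_l)$ with $j,l\in I\setminus S$ shows that $(\Gamma e)_j$ equals a constant $c$ on $I\setminus S$. Taking $e'=\be_i-\be_j$ with $i\in S$ and $j\in I\setminus S$ gives $\ell_i:=(\Gamma e)_i-c\ge e\cdot\Gamma e>0$.
\end{proof}

Let $u$ be a state and $\Lambda,\alpha>0$. Consider a point where $u_i>0$ and $|\mu_i-\mu_j|\le\Lambda$ for all $i,j\in I$, and where $u_j\ge\alpha$ for $j\in I\setminus S$. There,
\[
A(e\cdot\Gamma u)=\sum_{i\in I}e_i\big(\mu_i-\partial_i\Psi(u)-\ln u_i\big)\ge-\ln u_S-C(\Lambda,\alpha).
\]
So there is $\delta(\Lambda,\alpha)\in(0,\alpha]$ such that
\begin{equation}\label{super}
A(e\cdot\Gamma u)\ge1\qquad\text{at a.e.\ such point with }u_S\le\delta(\Lambda,\alpha).
\end{equation}

\begin{proposition}\label{prop:rest}
Let $u$ be a state with $\xi_{ij}=0$ for all $i\neq j$ and $\into u_i\,dx>0$ for all $i$. Then $\operatorname{ess\,inf}u_i>0$ for all $i$, and $P\mu$ is constant.
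\end{proposition}

\begin{proof}
\textbf{Step 1: $P\mu$ is constant.} Let $I$ be a maximal set of indices such that $O=\{u_i>0\ \forall i\in I\}$ has positive measure. Then $u_j=0$ a.e.\ on $O$ for $j\notin I$. For a function $\zeta\ge0$ of class $C_c^1$ put
\[
\chi=\mathbf 1_O\,\zeta\big((\mu_i-\mu_j)_{i,j\in I}\big),
\]
and choose $\Lambda$ such that $|\mu_i-\mu_j|\le\Lambda$ for $i,j\in I$ wherever $\chi>0$. Call a smooth function $\rho$ on $\Sigma$ \emph{admissible} if $\chi\rho(u)\in H^1$ and $\nabla(\chi\rho(u))=\chi\nabla(\rho(u))$. Let $Z_k$ be the set of $y\in\Sigma$ for which at least $k$ of the coordinates $y_i$, $i\in I$, vanish.

We show by induction on $k\le|I|$ that every $\rho$ vanishing near $Z_k$ is admissible. For $k=1$ this is Lemma~\ref{lem:calc}(ii), since $\nabla(\mu_i-\mu_j)=0$.

Assume the claim for some $k<|I|$, and let $\rho$ vanish near $Z_{k+1}$. By a partition of unity and the induction hypothesis, we may suppose that $\rho$ is supported in
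\[
\{y\in\Sigma:\ y_S<\delta(\Lambda,\alpha),\ y_j>\alpha\ \forall j\in I\setminus S\}
\]
for some $\alpha>0$ and some $S\subset I$ with $|S|=k$. In case (a) of Lemma~\ref{lem:geom}, \eqref{super} forces $\rho(u)=0$ a.e.\ on $\{\chi>0\}$, so $\rho$ is admissible.

In case (b), the functions $\rho\,\eta_\tau(\ell)$ and $\rho^2\eta_\tau(\ell)/(\ell+\kappa)$, with $\tau,\kappa>0$, vanish near $Z_k$. They are therefore admissible. From now on we evaluate $\rho$ and $\ell$ at $u$. Since $e\cdot\Gamma u-\ell$ is constant on $O$, \eqref{super} gives
\[
0\le\Big\langle A(e\cdot\Gamma u),\frac{\chi\rho^2\eta_\tau(\ell)}{\ell+\kappa}\Big\rangle=\into\chi\,\nabla\ell\cdot\nabla\frac{\rho^2\eta_\tau(\ell)}{\ell+\kappa}\,dx .
\]
The term containing $\eta_\tau'$ is at most $C\kappa^{-1}\int_{\{0<\ell<2\tau\}}|\nabla\ell|^2/\ell\,dx$. It tends to $0$ with $\tau$, because $|\nabla\ell|^2/\ell\le C|s|^2$. Hence
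\[
\into\chi\rho^2\frac{|\nabla\ell|^2}{(\ell+\kappa)^2}\,dx\le2\into\chi|\rho||\nabla\rho|\frac{|\nabla\ell|}{\ell+\kappa}\,dx .
\]
Applying the Cauchy-Schwarz inequality and letting $\kappa\to0$, we find that $\chi\rho^2|\nabla\ell|^2/\ell^2$ is integrable on $O$. Consequently $\chi\rho\,\eta_\tau'(\ell)\nabla\ell\to0$ in $L^2$ as $\tau\to0$. Since $\ell>0$ on $O$, we obtain $\chi\rho\,\eta_\tau(\ell)\to\chi\rho$ in $H^1$, and the limit has gradient $\chi\nabla\rho$. This completes the induction.

Now take $\rho(y)=\eta_{1/4}(y_I)$. It vanishes near $Z_{|I|}$, and $\rho(u)=1$ a.e.\ on $O$. So $\chi\in H^1$ and $\nabla\chi=0$, that is, $\chi$ is constant. As $\zeta$ is arbitrary, $O$ has full measure and the differences $\mu_i-\mu_j$, $i,j\in I$, are constant. Since all masses are positive, $I=\{0,\dots,n\}$.

\textbf{Step 2: lower bounds.} We prove $\operatorname{ess\,inf}u_S>0$ for all $S\neq\emptyset$ by downward induction, starting from $u_I=1$. Suppose that $u_{S'}\ge2\alpha$ for all $S'\supsetneq S$. Where $u_S\le\alpha$, we then have $u_j\ge\alpha$ for all $j\notin S$. By Step 1, \eqref{super} holds a.e.\ on $\{u_S\le\delta\}$ for some $\delta>0$.

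In case (a) this set is null. In case (b) we put $\delta'=\delta\min_i\ell_i$ and obtain
\[
\into(\delta'-\ell)_+\,dx\le\langle A\ell,(\delta'-\ell)_+\rangle=-\int_{\{\ell<\delta'\}}|\nabla\ell|^2\,dx\le0 .
\]
So $\ell\ge\delta'$ a.e., which bounds $u_S$ from below.
\end{proof}

\subsection{A {\L}ojasiewicz inequality for the degenerate dissipation}
Fix a state $u^*$ as in Proposition~\ref{prop:rest}. Let $\Pi$ be the projection onto the eigenfunctions of $A$ with eigenvalue at most $\lambda$, and let $R$ be the orthogonal projection of $\R^{n+1}$ onto the range of $\Gamma$. The operator
\[
B=(A-\lambda+\lambda\Pi)\Gamma
\]
is non-negative. With $y^*=\Pi u^*$, the function $W(u^*)+Bu^*-\lambda\Gamma y^*$ is constant, and in particular $A\Gamma u^*\in L^\infty$. We first perform a finite-dimensional reduction in the manner of \cite{Simon}.

\begin{lemma}\label{lem:red}
For $y$ near $y^*$ in the finite-dimensional space $\Pi L^2(\Omega)^{n+1}$, there are $\bar u=\bar u_y:\Omega\to\Sigma$ and a constant $c=c_y\in\T$ with
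\begin{equation}\label{ubar}
W(\bar u)+B\bar u=\lambda\Gamma y+c,\qquad\into\bar u\,dx=\into u^*dx,\qquad\bar u_{y^*}=u^*.
\end{equation}
The map $y\mapsto(\bar u_y,A\Gamma\bar u_y)$ is analytic with values in $L^\infty$. The functions $\bar u_y$ are uniformly Lipschitz and take values in a fixed compact subset of $\Sigma^\circ$.
\end{lemma}

\begin{proof}
Let $X$ be the Banach space of all $z\in L^\infty(\Omega;\T)$ with zero mean, $\Gamma z\in\dom A$ and $A\Gamma z\in L^\infty$. The map
\[
(z,c,y)\mapsto W(u^*+z)+B(u^*+z)-\lambda\Gamma y-c\in L^\infty(\Omega;\T)
\]
is analytic for small $z\in X$. Its derivative in $(z,c)$ at $z=0$ is $(z,c)\mapsto DW(u^*)z+Bz-c$.

Given $h\in L^\infty(\Omega;\T)$, apply the Lax-Milgram theorem on the space of mean-free $z\in L^2(\Omega;\T)$ with $\Gamma z\in H^1$. It gives a unique pair $(z,c)$ with $DW(u^*)z+Bz-c=h$. Multiplying this equation pointwise by $z-Rz$ shows that $|z|\le C(|\Gamma z|+|h|+|c|)$. Hence $|A\Gamma z|\le C(1+|\Gamma z|)$, and iterating the $W^{2,p}$ estimates yields $z\in X$. So the derivative is an isomorphism, and the analytic implicit function theorem applies.

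By the $W^{2,p}$ estimates, $\Gamma\bar u$ is uniformly Lipschitz. By \eqref{ubar}, $W(\bar u)-c$ lies in the range of $\Gamma$. For $\zeta=\bar u(x)-\bar u(x')$, Lemma~\ref{lem:convex} thus gives
\[
c_0|\zeta|^2\le\big(W(\bar u(x))-W(\bar u(x'))\big)\cdot R\zeta\le C|\zeta||\Gamma\zeta| .
\]
So $\bar u$ is uniformly Lipschitz as well.
\end{proof}

The next estimate is the core of the argument. The state $u$ is not assumed to be positive.

\begin{proposition}\label{prop:coerc}
There are $r_0,C>0$ with the following property. Let $u$ be a state with dissipation at most $\dd$, with the same mean as $u^*$, and with $\|u-u^*\|\le r_0$. Then $z=u-\bar u_{\Pi u}$ satisfies $\|z\|_{H^1}^2\le C\dd$.
\end{proposition}

\begin{proof}
Let $\bar u=\bar u_{\Pi u}$, $p=Bz$ and $\cN=\|z\|_{H^1}+\|p\|$. Note that $p=Rp$ and $\|z\|\le Cr_0$. By \eqref{ubar},
\begin{equation}\label{split}
(A-\lambda)\Gamma u=p+c-W(\bar u).
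\end{equation}
Hence, wherever $u\in\Sigma^\circ$, we have $P\mu=c+\omega$ with $\omega=W(u)-W(\bar u)+p$.

Fix $r>0$ and $\chi_0\in C_c^\infty(\Sigma^\circ;[0,1])$ equal to $1$ within distance $r$ of all values of all $\bar u_y$. Set $\chi=\chi_0(u)$ and $\Omega_r=\{|z|>r\}$. Then $1-\chi$ and $\nabla\chi$ vanish outside $\Omega_r$, and $|\nabla\chi|\le C(|\nabla z|+|z|)$.

Lemma~\ref{lem:calc} allows us to differentiate $\omega$ and $p$ after multiplication by $\chi$. Where $u\in\operatorname{supp}\chi_0$, we have
\[
|\nabla\omega|\le C\sum_{i<j}|\xi_{ij}|,\qquad|\omega-p|\le C|z|,\qquad|\nabla(\omega-p)|\le C(|\nabla z|+|z|).
\]
In particular, $\|\chi\nabla p\|\le C(\sqrt\dd+\cN)$.

\textbf{Step 1: $\cN^2\le C(\dd+\|z\|^2)$.} Let $\hat s_i=s_i-\chi\nabla\bar u_i/\sqrt{u_i}$. Then
\[
\langle s,\xi\rangle=\langle\hat s,\xi\rangle+\into\chi\nabla\bar u:\nabla\omega\,dx.
\]
By \eqref{IQ} and \eqref{split},
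\[
\I(u)=\into Q(u)[s]-\nabla u:\nabla W(\bar u)\,dx+\langle p,ARu\rangle .
\]
So the second inequality in \eqref{state} reads $I_1+I_2+I_3\le\langle\hat s,\xi\rangle+\dd$, where
\begin{align*}
I_1&=\into Q(u)[s]-\nabla u:\nabla W(\bar u)-\chi\nabla\bar u:\nabla\big(W(u)-W(\bar u)\big)\,dx,\\
I_2&=\langle p,ARz\rangle,\qquad I_3=\into p\cdot AR\bar u-\chi\nabla\bar u:\nabla p\,dx .
\end{align*}

Outside $\Omega_r$, the integrand of $I_1$ equals $\nabla z:\nabla(W(u)-W(\bar u))$, which is at least $c_0|\nabla z|^2-C|z||\nabla z|$. There we also have $|\hat s|\le C|\nabla z|$. On $\Omega_r$, the integrand is at least $c_0|s|^2-C|s|-C$, while $|\hat s|+|\nabla z|\le C(|s|+1)$ and $1\le|z|^2/r^2$. Moreover, $\|p-\Gamma ARz\|\le C\|z\|$. Hence, for some $c_1>0$,
\[
I_1+I_2\ge c_1\big(\|\hat s\|^2+\cN^2\big)-C\|z\|^2 .
\]

To estimate $I_3$, let $p^L$ be obtained by applying $T_L$ to the coordinates of $p$ in an orthonormal basis of the range of $\Gamma$. Since $\chi p^L\in H^1$, we may integrate by parts. The contribution of $p^L$ to $I_3$ is
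\[
\into(1-\chi)\,p^L\cdot AR\bar u+\sum_ip_i^L\,\nabla\bar u_i\cdot\nabla\chi\,dx .
\]
Its modulus is at most $CL\int_{\Omega_r}(1+|\nabla z|)\,dx\le CL\|z\|\cN$. The remainder $p-p^L$ and its gradient vanish outside $\{|p|>L\}$, a set of measure at most $\|p\|^2/L^2$. Without any integration by parts, its contribution is thus at most
\[
CL^{-1}\|p\|\big(\|p\|+\|\chi\nabla p\|\big)\le CL^{-1}(\cN^2+\dd).
\]
We fix $L$ large and use $\langle\hat s,\xi\rangle\le C\|\hat s\|\sqrt\dd$. Young's inequality completes Step 1.

\textbf{Step 2: the $L^2$ norm.} Since $z$ has zero mean, we can solve $A\psi=z$. Then $\|\nabla\psi\|\le C\|z\|$. As $z$ is bounded, we also have $\|\nabla\psi\|_{L^\infty}\le C\|z\|_{L^{2d}}\le C\|z\|^{1/d}$. By density we may test the equation with $\chi\omega\in W^{1,1}$, which gives
\[
\into\chi z\cdot\omega\,dx=\into\nabla\psi:\nabla(\chi\omega)\,dx\le C\|z\|\sqrt\dd+C\|z\|^{1/d}\cN^2 .
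\]
By Lemma~\ref{lem:convex} and $\langle z,p\rangle\ge0$, the left-hand side is at least $c_0\|z\|^2-C|\Omega_r|-C|\Omega_r|^{1/2}\cN$. The Gagliardo-Nirenberg inequality yields
\[
|\Omega_r|\le C\into|z|^{2+4/d}\,dx\le C\|z\|^{4/d}\cN^2 .
\]
Altogether, $\|z\|^2\le C\dd+Cr_0^{1/d}\cN^2$. For small $r_0$, inserting this in Step 1 gives $\cN^2\le C\dd$.
\end{proof}

\begin{lemma}\label{lem:LS}
After decreasing $r_0$, there are $\vartheta\in(0,\frac12)$ and $C>0$ such that every state as in Proposition~\ref{prop:coerc} with $\dd\le1$ satisfies
\[
|E(u)-E(u^*)|^{1-\vartheta}\le C\sqrt\dd .
\]
\end{lemma}

\begin{proof}
Consider the analytic function
\[
g(y)=\into f_\lambda(\bar u_y)\,dx+\frac12\langle B\bar u_y,\bar u_y\rangle-\lambda\langle\Gamma y,\bar u_y\rangle+\frac\lambda2\langle\Gamma y,y\rangle .
\]
By \eqref{ubar}, its gradient is $Dg(y)=\lambda\Gamma(y-\Pi\bar u_y)$. For $y=\Pi u$ and $z=u-\bar u_y$, this equals $\lambda\Gamma\Pi z$. Using \eqref{ubar} again,
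\[
E(u)-g(y)=\into f_\lambda(u)-f_\lambda(\bar u_y)-W(\bar u_y)\cdot z\,dx+\frac12\langle Bz,z\rangle .
\]
In particular $g(y^*)=E(u^*)$. Since $\bar u_y$ stays in a compact subset of $\Sigma^\circ$, the right-hand side lies between $0$ and $C\|z\|_{H^1}^2$. Proposition~\ref{prop:coerc} therefore gives $|E(u)-g(y)|\le C\dd$ and $\|Dg(y)\|\le C\sqrt\dd$.

{\L}ojasiewicz's inequality \cite{Loj} states that an analytic function $g$ of finitely many variables satisfies $|g(y)-g(y^*)|^{1-\vartheta}\le C\|Dg(y)\|$ near $y^*$ for some $\vartheta\in(0,\frac12)$. Combining the three estimates proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conv}}
The masses are conserved, by item (4) of Definition~\ref{def:sol}. By \eqref{strongEI}, $E(u(t))$ agrees a.e.\ with a bounded non-increasing function $\E$. Differentiating \eqref{strongEI} and \eqref{ibp}, we see that for a.e.\ $t$, $u(t)$ is a state with dissipation at most $\dd(t)=-C_1\E'(t)$, where $C_1>0$ is a constant. Moreover, $\dd\in L^1(0,\infty)$ and $\|\partial_tu\|_{(H^1)'}\le C\sqrt\dd$.

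\textbf{Step 1: a limit point.} Choose such times $t_k\to\infty$ with $\dd(t_k)\to0$ and $\E(t_k)=E(u(t_k))$. By \eqref{statebound}, along a subsequence, $u(t_k)\to u^*$ a.e., $\sqrt{u_i(t_k)}\wto\sqrt{u_i^*}$ in $H^1$, and $\Gamma u(t_k)\to\Gamma u^*$ weakly in $\dom A$ and strongly in $H^1$.

By Lemma~\ref{lem:closure}, $u^*$ is a state all of whose fluxes vanish. By Proposition~\ref{prop:rest} and Lemma~\ref{lem:red}, it is a strictly positive Lipschitz equilibrium. Also $E(u(t_k))\to E(u^*)$, so $h(t)=\E(t)-E(u^*)$ decreases to $0$.

\textbf{Step 2: convergence.} There is $r_1>0$ such that
\begin{equation}\label{LSt}
h(t)^{1-\vartheta}\le C\sqrt{\dd(t)}\qquad\text{for a.e.\ $t$ with }\|u(t)-u^*\|_{(H^1)'}<r_1 .
\end{equation}
If $\dd(t)>1$, this holds because $h$ is bounded. If $\dd(t)\le1$, then \eqref{statebound} and interpolation give $\|u(t)-u^*\|^2\le Cr_1$, and Lemma~\ref{lem:LS} applies for small $r_1$.

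At almost all the times in \eqref{LSt} we thus have $\|\partial_tu\|_{(H^1)'}\le-C(h^\vartheta)'$; where $h=0$, both sides vanish a.e. Since $h^\vartheta$ is monotone, the length of the trajectory in $(H^1)'$, from $t_k$ until it leaves the ball of radius $r_1$ around $u^*$, is at most $Ch(t_k)^\vartheta$. For large $k$ it therefore never leaves this ball. It follows that, for large $t$,
\[
\|u(t)-u^*\|_{(H^1)'}\le Ch(t)^\vartheta .
\]
Furthermore, \eqref{LSt} gives $h'\le-h^{2-2\vartheta}/C$ a.e.\ for large $t$. As $h$ is monotone, this implies $h(t)\le Ct^{-1/(1-2\vartheta)}$.

\textbf{Step 3: the energy norm.} Let $z=u(t)-u^*$. The equation for $u^*$, Lemma~\ref{lem:convex} and \eqref{strongEI} give, for $t\ge1$,
\[
\frac{c_0}2\|z\|^2+\frac12\|\nabla\Gamma^{1/2}z\|^2\le E(u(t))-E(u^*)+\frac\lambda2\|\Gamma^{1/2}z\|^2\le h(t-1)+C\|z\|_{(H^1)'}.
\]
In the last step we used interpolation and the uniform bound on $\Gamma u$ in $H^1$. By Step 2 the right-hand side decays algebraically, which proves the theorem. \qed

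\end{document}
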